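# Exactly solvable holographic model for light quarks in anisotropic hot dense QGP with external magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a five-dimensional twice anisotropic Einstein-dilaton-three-Maxwell model whose black branes are given by elementary functions and have the phase diagram of light quarks. Unlike in the potential reconstruction method, the Lagrangian does not depend on the state: temperature, density and magnetic field are independent integration constants. The first law and the null energy condition hold exactly. For every magnetic field we prove that there is a crossover at small chemical potential, a critical end point, and first-order transitions extending down to zero temperature. We prove inverse magnetic catalysis at all field strengths and locate the critical end point analytically. We also express the anisotropy of the conductivity through thermodynamic quantities. The construction uses a dilaton with several components.

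## 1 Introduction

Holographic QCD gives access to the quark-gluon plasma (QGP) at non-zero chemical potential $\mu$. For light quarks one expects a crossover at small $\mu$, which turns into a first-order transition at a critical end point (CEP). Heavy-ion collisions add two anisotropies, one from the collision axis and one from the magnetic field.

A light-quark model with both anisotropies was built by Aref'eva, Ermakov, Rannu and Slepov [1], following [2, 3]. They found inverse magnetic catalysis (IMC), meaning that the first-order transition temperature decreases with the field. They also computed CEP positions. These results are numerical, for the anisotropy parameters $\nu=1,\,1.5,\,3,\,4.5$.

The model [1] and its developments [4] rely on potential reconstruction. In [1] this has three drawbacks.

- The potential and two gauge couplings depend on the horizon position and on $\mu$. The phases compared at a transition therefore solve different theories.
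- The field enters through a metric parameter $c_B$, whose relation to the magnetic flux is left open.
- The square of the dilaton gradient contains the term $-2c_B^2z^2$, so the dilaton becomes complex at large $z$.

The first drawback was recently addressed in the isotropic case by fitting one potential and integrating numerically [5]. Other fixed-action models with a QCD-like CEP are also numerical, both without a magnetic field [6] and with it [7]. Exact fixed-action branes are known with anisotropic scaling [8, 9] and for integrable potentials [10]. The exact one-R-charge brane has a critical point, but no first-order line [11]. We know of no earlier closed-form planar solution of a fixed action with the light-quark phase diagram, even without anisotropy.

Our aim is to give such a solution with both anisotropies fully backreacted, and to derive its phase diagram analytically. We keep the three Maxwell fields and the flux ansatz of [1]. For $1.1\le\nu\le6.6$, which covers all anisotropic cases studied there, we also keep the asymptotic metric. We allow the dilaton to have six components.

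The integration method is the Toda reduction of Ivashchuk and Melnikov [12], applied to holographic potentials in [10]. Our $A_2$ polynomials are those of the Kaluza–Klein dyon [12, 13], and the underlying scaling solution is of the type found in [8, 9]. The new step is to form the $A_2$ pair from the *baryon charge and a term of the dilaton potential*. We show that this coupling produces the light-quark phase diagram.

Sect. 2 defines and solves the model. Sect. 3 derives the thermodynamics and the phase diagram. Sect. 4 treats the conductivity. Sect. 5 summarizes the results and their limitations.

## 2 Model

### 2.1 Metric and EOM

In units $16\pi G_5=L=1$ we take

$$
S=\int d^5x\sqrt{-g}\left[R-\frac{f_1}{4}F_{(1)}^2-\frac{f_2}{4}F_{(2)}^2-\frac{f_B}{4}F_{(B)}^2-(\partial\phi)^2-V\right],\qquad \phi\in\mathbb R^6, \tag{2.1}
$$

with $A^{(1)}=A_t\,dt$, $F^{(2)}_{y_1y_2}=q$ and $F^{(B)}_{xy_1}=B\ge0$.

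Fix $\nu\ge1$ and a hyperscaling violation parameter $\theta\ge0$, with $(\nu,\theta)\ne(1,0)$. Define

$$
a=1+\theta,\quad b=\frac1\nu+\theta,\quad D=a+2b+1,\quad c^2=3\theta(1+\theta)+\frac{2(\nu-1)}{\nu^2},\quad q^2=2D(a-b).
$$

The potential and the gauge couplings are

$$
\begin{aligned}
V&=-D(2a+b)\,e^{2\lambda_V\cdot\phi}+n\Lambda^2e^{2\lambda_2\cdot\phi},& f_2&=e^{2\lambda_q\cdot\phi},\\
1/f_1&=2n\,e^{2\lambda_1\cdot\phi}+2n_3\ell^2e^{2\lambda_3\cdot\phi},& f_B&=2n_4\,e^{2\lambda_4\cdot\phi}.
\end{aligned} \tag{2.2}
$$

Here $\Lambda,\ell,n,n_3,n_4$ are positive constants, and we write $n_1=n_2=n$. The constant vectors $\lambda$ are specified in Sect. 2.2. Nothing in (2.2) depends on $T$, $\mu$ or $B$.

We write the metric in the harmonic gauge,

$$
ds^2=-e^{2X^0}dt^2+e^{2X^1}dx^2+e^{2X^2}dy_1^2+e^{2X^3}dy_2^2+e^{2(X^0+X^1+X^2+X^3)}du^2,
$$

where $X=(X^0,\dots,X^3;\phi)$ depends only on $u$. A dot denotes $d/du$.

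The magnetic Maxwell equations hold identically. The electric one gives $\dot A_t=-\rho\,e^{2X^0}/f_1$, where $\rho\ge0$ is the charge density. The three fluxes belong to different gauge fields, so the stress tensor is diagonal. The remaining equations of motion (EOM) are

$$
\ddot X=\sum_sC_s\,e^{2U_s(X)}\,U_s^\sharp,\qquad \langle\dot X,\dot X\rangle=\sum_sC_s\,e^{2U_s(X)}. \tag{2.3}
$$

The linear forms $U_s(X)=\sum_iw_{s,i}X^i+\lambda_s\cdot\phi$ and the coefficients $C_s$ are as follows.

| $s$ | $V$ | $q$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|---|
| $w_s$ | $(1,1,1,1)$ | $(1,1,0,0)$ | $(1,0,0,0)$ | $(1,1,1,1)$ | $(1,0,0,0)$ | $(1,0,0,1)$ |
| $C_s$ | $-D(2a+b)$ | $D(a-b)$ | $n\rho^2$ | $n\Lambda^2$ | $n_3\ell^2\rho^2$ | $n_4B^2$ |

The Lorentzian product and its inverse are

$$
\langle X,X\rangle=\sum_i(X^i)^2-\Big(\sum_iX^i\Big)^2+\phi^2,\qquad (U,U')=(w,w')+\lambda\cdot\lambda',
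$$

where $(w,w')=\sum_iw_iw'_i-\frac13\sum_iw_i\sum_jw'_j$. The symbol $\sharp$ raises the index.

### 2.2 Coupling functions

Let $e_1,\dots,e_6$ be an orthonormal basis of $\mathbb R^6$ and let $\chi>0$. Put

$$
\lambda_V=\frac\theta c\,e_1+(a-b)\chi\,e_2,\qquad \lambda_q=\frac{a-2b-1}{c}\,e_1+(2a+b)\chi\,e_2 .
$$

For the vector $\tau=(-a,-a,-b,-b;\,c\,e_1)$, substitution gives

$$
U_V(\tau)=U_q(\tau)=-D,\qquad \tau=(2a+b)U_V^\sharp-(a-b)U_q^\sharp,\qquad \langle\tau,\tau\rangle=-D(D-1). \tag{2.4}
$$

For $s,t\in\{1,2,3,4\}$ we require

$$
(U_s,U_V)=(U_s,U_q)=0,\qquad (U_s,U_t)=K_{st},\qquad K=\frac1n\begin{pmatrix}1&-\frac12\\-\frac12&1\end{pmatrix}\oplus\frac1{n_3}\oplus\frac1{n_4}. \tag{2.5}
$$

We must check that (2.5) can be met with *real* vectors. Let $\omega=(a,\,2a+2b,\,a,\,a+b)$ and set

$$
\lambda_s=\frac{\omega_s}{c}\,e_1+\zeta_se_2+\hat\lambda_s,\qquad \zeta_s=-\frac{(w_s,w_q)+\omega_s(a-2b-1)/c^2}{(2a+b)\chi},
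$$

with $\hat\lambda_s$ in the span of $e_3,\dots,e_6$. Then $U_s(\tau)=(U_s,U_q)=0$, and (2.4) gives $(U_s,U_V)=0$. The remaining condition is

$$
\hat\lambda_s\cdot\hat\lambda_t=K_{st}-M_{st}-\zeta_s\zeta_t,\qquad M_{st}=(w_s,w_t)+\omega_s\omega_t/c^2. \tag{2.6}
$$

The matrix $M$ is positive semidefinite, because it is the Gram matrix of forms annihilating the timelike vector $\tau$. Hence $K-M$ is positive definite whenever $\operatorname{tr}K^{-1}M<1$, that is,

$$
\frac{4n}{3}\left[\frac{7a^2+10ab+4b^2}{c^2}-1\right]+n_3\left[\frac23+\frac{a^2}{c^2}\right]+n_4\left[\frac23+\frac{(a+b)^2}{c^2}\right]<1. \tag{2.7}
$$

For large $\chi$ the right side of (2.6) is then positive definite, and the columns of its square root give real $\hat\lambda_s$.

From now on we assume (2.7) and

$$
n+n_3>\frac1{2D},\qquad n_4\le\frac1{2D},\qquad 4n+n_3+n_4<1-\frac1D. \tag{2.8}
$$

These conditions are compatible if $2/3+a^2/c^2<2D$: take $n_3=1/(2D)$ and small $n,n_4$. This covers the following cases.

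- For $\theta=0$ the inequality reads $3\nu^3-20\nu^2-4\nu+24<0$, which holds for $1.1\le\nu\le6.6$. The single choice $n=0.004$, $n_3=0.21$, $n_4=0.02$ works for $\nu=1.5,\,3,\,4.5$.
- For $\nu=1$ one can take $\theta=1/20$.
- The value $\theta=1/10$ works for every $\nu\ge1$, since $2/3+a^2/c^2\le1+1/(3\theta)$ and $2D>4+6\theta$.

The scalars are real and the gauge couplings are positive. All solutions therefore obey the null energy condition.

### 2.3 Solution

Introduce $z\in(0,z_h]$ by

$$
\xi=(z/z_h)^D,\qquad g=1-\xi=e^{-\kappa u},\qquad \kappa=D\,z_h^{-D},
$$

and take

$$
X=\tau\ln z+\left(\tfrac12\ln g,0,0,0;0\right)-\sum_{s=1}^4n_sU_s^\sharp\ln H_s(\xi),\qquad H_s(0)=1. \tag{2.9}
$$

By (2.4) and (2.5), $e^{2U_V}=e^{2U_q}=g\,z^{-2D}$. Also $d^2\ln z/du^2=-Dg\,z^{-2D}$, and $\ln g$ is linear in $u$. The second relation in (2.4) then shows that $\tau\ln z$ accounts exactly for the terms $s=V,q$ in the first equation of (2.3).

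The other terms give

$$
\frac{d}{d\xi}\left[(1-\xi)\frac{H_s'}{H_s}\right]=-Q_s^2\,\frac{\tilde H_s}{H_s^2},\qquad (Q_1,Q_2,Q_3,Q_4)=\frac{(\rho,\Lambda,\ell\rho,B)}{\kappa}, \tag{2.10}
$$

where $\tilde H_1=H_2$, $\tilde H_2=H_1$ and $\tilde H_3=\tilde H_4=1$. With $p_s=1+P_s\ge1$, the solution is

$$
\begin{aligned}
H_s&=1+P_s\xi+\frac{p_sP_1P_2}{2(p_1+p_2)}\,\xi^2,& Q_s^2&=\frac{p_s(p_s^2-1)}{p_1+p_2},& s&=1,2,\\
H_s&=1+P_s\xi,& Q_s^2&=p_sP_s,& s&=3,4.
\end{aligned} \tag{2.11}
$$

To check this, note that for $H=1+P\xi+R\xi^2$ the left side of (2.10) equals

$$
-H^{-2}\left[P(P+1)-2R+2R(P+2)\xi+R(2R+P)\xi^2\right].
$$

The difference of the two sides of the constraint in (2.3) is conserved. As $u\to\infty$, all exponentials vanish and $\dot X$ tends to the null vector $(-\kappa/2,0,0,0;0)$. So the constraint holds too.

The $p_s$ are uniquely determined by the $Q_s$. For $s=3,4$ this is immediate. For $s=1,2$ let $\psi$ be the inverse of $p^3-p$ on $[1,\infty)$. Then $p_s=\psi(Q_s^2\Sigma)$, where $\Sigma=p_1+p_2$ solves

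$$
\Sigma=\psi(Q_1^2\Sigma)+\psi(Q_2^2\Sigma).
$$

The right side is positive, concave and sublinear in $\Sigma$. There is thus exactly one root, and it is simple, so the $p_s$ are analytic in the $Q_s^2$.

With $h_E=H_1^nH_3^{n_3}$, $h_\Lambda=H_2^n$ and $h_B=H_4^{n_4}$, the full solution is

$$
\begin{gathered}
ds^2=\frac{(h_Eh_\Lambda h_B^2)^{2/3}}{z^{2+2\theta}}\left[-\frac{g\,dt^2}{h_E^2h_B^2}+dx^2+z^{2-\frac2\nu}\Big(dy_1^2+\frac{dy_2^2}{h_B^2}\Big)+\frac{h_\Lambda^2\,dz^2}{g}\right],\\
\phi=c\,e_1\ln z-\sum_{s=1}^4n_s\lambda_s\ln H_s,\qquad A_t=\frac{2\kappa g}{\rho}\,\frac{d\ln h_E}{d\xi}.
\end{gathered} \tag{2.12}
$$

It exists for all $\kappa>0$, $\rho\ge0$ and $B\ge0$. Its exterior and horizon are regular, since $H_s\ge1$. The leading asymptotics of the metric and the dilaton are the same for all states. For $\theta=0$ the asymptotic metric is that of [1].

## 3 Thermodynamics

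### 3.1 Temperature and entropy

From (2.12) we obtain

$$
T=\frac{D}{4\pi h}\left(\frac\kappa D\right)^{1/D},\qquad Ts=\kappa,\qquad \mu=A_t(0)=\frac{2(nP_1+n_3P_3)}{Q_1}, \tag{3.1}
$$

where

$$
h=h_Eh_\Lambda h_B\big|_{z_h}=\left[\frac{p_1p_2(p_1+1)^2(p_2+1)^2}{4(p_1+p_2)^2}\right]^np_3^{n_3}p_4^{n_4}. \tag{3.2}
$$

The Brown–York energy density is $2(\dot X^1+\dot X^2+\dot X^3)$. We add the state-independent counterterm $2(D-1)e^{\langle\tau,X\rangle/(D-1)}$, which equals $2(D-1)\sqrt g\,z^{-D}$ on the solution. The limit $z\to0$ gives the energy and the grand potential:

$$
\mathcal E=\kappa\Big[1-\frac1D+2\sum_{s=1}^4n_sP_s\Big],\qquad \Omega=\mathcal E-Ts-\mu\rho=\kappa\Big[-\frac1D+2nP_2+2n_4P_4\Big]. \tag{3.3}
$$

We will use three positive decreasing functions of $p>1$:

$$
\alpha=\frac1{p-1}+\frac1p+\frac1{p+1},\qquad \beta=\frac1p+\frac2{p+1},\qquad \gamma=\frac{p^2}{p^2-1}.
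$$

They obey $p\alpha=1+2\gamma$ and $\beta=3-(p-1)\alpha$. A subscript $i$ denotes the value at $p_i$. From (2.11),

$$
2\,d\ln Q_i=\alpha_i\,dp_i-\frac{dp_1+dp_2}{p_1+p_2},\qquad i=1,2. \tag{3.4}
$$

It follows that

$$
d\ln h=2\sum_{s=1}^4n_s\,(dP_s-P_s\,d\ln Q_s). \tag{3.5}
$$

Indeed, on both sides the coefficient of $dp_s$ is $n[\beta_s-2/(p_1+p_2)]$ for $s=1,2$, and $n_s/p_s$ for $s=3,4$. Equations (3.1), (3.3) and (3.5) give the first law,

$$
d\Omega=-s\,dT-\rho\,d\mu+n_4\left(\sqrt{\kappa^2+4B^2}-\kappa\right)d\ln B. \tag{3.6}
$$

### 3.2 Background phase transition

The equilibrium state at given $(T,\mu,B)$ is the solution (2.12) with the lowest $\Omega$. Put $\mu_{max}=2(n+\ell n_3)$.

**Phase diagram.** *For every $B\ge0$ there is $\mu_{CEP}(B)\in(0,\mu_{max})$ with the following properties.*

1. *For $0\le\mu<\mu_{CEP}$ there is exactly one solution at each $T>0$. It is thermodynamically stable and analytic in $T$ and $\mu$.*
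2. *For $\mu=\mu_{CEP}$ the solution is still unique, but $\partial\rho/\partial\mu$ diverges at a finite non-empty set of temperatures.*
3. *For every $\mu\in(\mu_{CEP},\mu_{max})$ there is a first-order transition. Each critical point in item 2 is an end point of such transitions.*
4. *All transition temperatures tend to zero as $\mu\to\mu_{max}$.*

In the derivation we fix $B$ and use $(Q_1,Q_2)$ as coordinates. Thus $\kappa=\Lambda/Q_2$, $\rho=\Lambda Q_1/Q_2$, $Q_3=\ell Q_1$ and $Q_4=BQ_2/\Lambda$.

**Stability criterion.** Inverting (3.4) gives

$$
dp_1=\frac m2\left[(p_1\alpha_2+2\gamma_2)\,d\ln Q_1+d\ln Q_2\right],\qquad \frac2m=\alpha_1\gamma_2+\alpha_2\gamma_1, \tag{3.7}
$$

and the same with $1\leftrightarrow2$. The logarithm of the bracket in (3.2) therefore has differential $k_1\,d\ln Q_1+k_2\,d\ln Q_2$, where

$$
\frac{2k_1}{m}=2\beta_1\gamma_2+\beta_2+\alpha_2\,\frac{p_1-1}{p_1+1} \tag{3.8}
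$$

and $k_2$ follows by $1\leftrightarrow2$. Since $\beta<\alpha$ and $\gamma>1$, we have $0<k_i<2$.

For $s=3,4$ let $\eta_s=d\ln p_s/d\ln Q_s=1-(1+4Q_s^2)^{-1/2}$. Define

$$
r_1=nk_1+n_3\eta_3,\qquad r_2=\frac1D+nk_2+n_4\eta_4,\qquad J=nm\left(\frac1{r_1}+\frac1{r_2}\right).
$$

Equations (3.1), (3.5) and (3.7) give

$$
d\ln T=-r_1\,d\ln Q_1-r_2\,d\ln Q_2,\qquad Q_1\,d\mu=(r_1-nm)\,d\ln Q_1+nm\,d\ln Q_2. \tag{3.9}
$$

Consequently

$$
\frac{\partial\ln T}{\partial\ln Q_1}\bigg|_\mu=\frac{r_1r_2}{nm}\,(1-J),\qquad \frac{\partial\mu}{\partial\rho}\bigg|_T=\frac{r_1r_2\,(1-J)}{\rho\,Q_1(r_1+r_2)}. \tag{3.10}
$$

At fixed $\rho$ we have $d\ln T/d\ln\kappa=r_1+r_2$, which lies between $1/D$ and $1$ by (2.8). So $(T,\rho)$ determines the solution uniquely. Since $s=\kappa/T$, the specific heat at fixed density is positive. By (3.10), a solution is therefore thermodynamically stable for $J<1$ and unstable for $J>1$.

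By (3.9), the quantities $Q_1$, $\kappa$ and $\rho$ increase together along an isotherm. Moreover $Q_1\to\infty$ as $\rho\to\infty$. Otherwise $h$ would stay bounded while $\kappa\to\infty$, contradicting (3.1).

**Monotonicity of $J$.** Let $\partial=\partial/\partial\ln Q_2$ at fixed $Q_1$. We show that $\partial J>0$. By (3.7),

$$
\partial p_1=\frac m2>0,\qquad \partial p_2=\frac m2\,(p_2\alpha_1+2\gamma_1)>0 .
$$

The right side of (3.8) decreases with $p_2$. Its $p_1$-derivative is less than $2(\alpha_2-3\gamma_2)/(p_1+1)^2$, which is negative. Hence $\partial(k_i/m)<0$ for $i=1,2$.

Next put $Y_1=\alpha_1\gamma_2$ and $Y_2=\alpha_2\gamma_1$. The Cauchy–Schwarz inequality gives $-\alpha'\ge\alpha^2/3$, and differentiation gives $-p\gamma'=2\gamma(\gamma-1)$. Dropping positive terms, we find

$$
-\partial Y_1\ge\frac m2\,\alpha_1^2\left[\frac{\gamma_2}{3}+2\gamma_2(\gamma_2-1)\right]\ge\frac m2\,\frac{Y_1^2}{3},\qquad -\partial Y_2\ge\frac m2\,\frac{2Y_2^2}{3}.
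$$

Since $2/m=Y_1+Y_2$, this yields

$$
\partial\ln m\ge\frac{Y_1^2+2Y_2^2}{3(Y_1+Y_2)^2}\ge\frac29 .
$$

On the other hand, $\partial\eta_4=(1-\eta_4)-(1-\eta_4)^3\le2/(3\sqrt3)$. With $n_4\le1/(2D)$ we get

$$
\partial\ln\left(\frac1D+n_4\eta_4\right)\le\frac1{3\sqrt3}<\frac29 .
$$

Thus both $r_1/m$ and $r_2/m$ decrease, and $\partial J>0$.

As $Q_2$ runs from $0$ to $\infty$, so does $m$, while $r_1$ and $r_2$ stay bounded and away from zero. The spinodal $J=1$ is therefore a single analytic graph $Q_2=Q_{sp}(Q_1)$. Denote the values of $\mu$ and $T$ on it by $\mu_{sp}(Q_1)$ and $T_{sp}(Q_1)$. By (3.9),

$$
J>1\iff Q_2>Q_{sp}(Q_1)\iff\mu>\mu_{sp}(Q_1)\iff T<T_{sp}(Q_1). \tag{3.11}
$$

**The spinodal at small $Q_1$.** Equations (3.7) and (3.8) give

$$
J\le\frac1{\beta_1}+\frac{2nD}{\alpha_1}. \tag{3.12}
$$

The right side tends to $1/2$ as $p_1\to1$. So $P_1$ is bounded away from zero on the spinodal. By (2.11) and (3.1), both $Q_{sp}$ and $\mu_{sp}$ diverge as $Q_1\to0$.

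**The spinodal at large $Q_1$.** First let $Q_1\to\infty$ with $p_2=p$ fixed. Then $Q_1=p_1-p/2+o(1)$, $\eta_3\to1$, $\eta_4\to0$ and $m\to2/\alpha(p)$. In this limit

$$
k_1\to\tfrac32m-(p-2),\qquad k_2\to3m-2(p-1),\qquad Q_1(\mu-\mu_{max})\to n(p-2)-n_3. \tag{3.13}
$$

At $p=2+n_3/n$ this gives

$$
J\to\frac23+\frac{nm}{3nm+1/D-2(n+n_3)}>1 .
$$

Here the denominator is the positive limit of $r_2$, and we used the first condition in (2.8). For slightly smaller $p$ and large $Q_1$ we thus have both $J>1$ and $\mu<\mu_{max}$. Hence $\mu_{sp}<\mu_{max}$ for large $Q_1$.

On the spinodal itself $1/(nm)=1/r_1+1/r_2$. So $m$ stays bounded and away from zero as $Q_1\to\infty$. By (3.7), $p_2$ then stays in a compact subset of $(1,\infty)$. Writing $\asymp$ for equality up to bounded positive factors, we obtain

$$
Q_{sp}\asymp Q_1^{-1/2},\qquad h\asymp Q_1^{n+n_3},\qquad T_{sp}\asymp Q_1^{\frac1{2D}-n-n_3}\to0. \tag{3.14}
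$$

**Crossover and critical point.** At fixed $Q_1$, the chemical potential increases with $Q_2$ from a value $\mu_0(Q_1)$ to infinity. Here

$$
\mu_0=2n\sqrt{1-1/p_1}+2\ell n_3\sqrt{1-1/p_3},\qquad p_1P_1=Q_1^2 .
$$

The function $\mu_0$ increases from $0$ to $\mu_{max}$, and $\mu_{sp}>\mu_0$. Together with the behaviour of $\mu_{sp}$ at both ends, this shows that

$$
\mu_{CEP}=\min_{Q_1>0}\mu_{sp}(Q_1) \tag{3.15}
$$

is attained and lies in $(0,\mu_{max})$. The minimizers form a compact set, which is finite by analyticity.

For fixed $\mu\in(0,\mu_{max})$ the solutions form one curve. It is parametrized by $0<Q_1<\bar Q$, where $\mu_0(\bar Q)=\mu$. As $Q_1\to0$ we have $Q_2\to\infty$ and $T\to0$. As $Q_1\to\bar Q$ we have $Q_2\to0$ and $T\to\infty$.

If $\mu<\mu_{CEP}$, then $J<1$ on the whole curve, and $dT/dQ_1>0$ by (3.10). If $\mu=\mu_{CEP}$, then $J=1$ only at the minimizers. In that case $T$ is still strictly increasing, while $\partial\rho/\partial\mu$ diverges at these points. Finally, $\mu=0$ means $\rho=0$, and there

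$$
\frac1{Ts}\,\frac{\partial\rho}{\partial\mu}=\frac1{n(1+p_2)+2n_3\ell^2}.
$$

This proves items 1 and 2. The last ratio rises smoothly from zero at low temperature to a constant at high temperature, which is the crossover.

**First-order transitions.** Let $F(T,\rho)=\mathcal E-Ts$ and $0<\mu<\mu_{max}$. The $\rho$-derivative of $F-\mu\rho$ is negative at $\rho=0$. It is positive at large $\rho$, because $\mu_0\to\mu_{max}$. Its zeros are the solutions with the given $(T,\mu)$. The equilibrium potential is therefore

$$
\Omega_{eq}(T,\mu)=\min_{\rho\ge0}\,[F(T,\rho)-\mu\rho], \tag{3.16}
$$

and equilibrium states have $J\le1$.

Let $Q_*$ be a minimizer in (3.15) and take $\mu\in(\mu_{CEP},\mu_{max})$. The solution with $Q_1=Q_*$ has $J>1$, so it is never in equilibrium. Equilibrium states have $Q_1<Q_*$ at low $T$ and $Q_1>Q_*$ at high $T$.

Let $T_c$ be the supremum of the temperatures that admit an equilibrium state with $Q_1<Q_*$. Limits of equilibrium states are equilibrium states. Hence at $T_c$ two phases coexist, with $Q_1^-<Q_*<Q_1^+$. They lie on one isotherm, so

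$$
\rho_+>\rho_-,\qquad \kappa_+-\kappa_-=T_c\,(s_+-s_-)>0. \tag{3.17}
$$

The transition is thus of first order.

Now let $\mu\downarrow\mu_{CEP}$. The function $T(Q_1)$ decreases only on the set $\{\mu_{sp}<\mu\}$, which shrinks to the minimizers. It also converges locally uniformly to a strictly increasing function. Two points on opposite sides of $Q_*$ with equal temperature must therefore both tend to $Q_*$. This proves item 3.

**The end at zero temperature.** Fix $T_0>0$ and follow the isotherm $T=T_0$ to large $Q_1$. By (3.11) and (3.14), eventually $Q_2<Q_{sp}$, so $p_2$ is bounded. Then (3.1) gives $\kappa\asymp Q_1^{D(n+n_3)}$, and

$$
p_2(p_2^2-1)\asymp Q_1/\kappa^2\to0 .
$$

By (3.13) and (3.3), these states have $\mu\to\mu_{max}$ from below and $\Omega\to-\infty$.

The function (3.16) is non-increasing in $T$ and in $\mu$. So $\Omega_{eq}\to-\infty$ as $\mu\to\mu_{max}$, uniformly for $T\ge T_0$. Since $\Omega\ge-\kappa/D$, all these equilibrium states have $\kappa\to\infty$.

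Suppose that transitions with $T\ge T_0$ persisted as $\mu\to\mu_{max}$. By Rolle's theorem and (3.10), the isotherm would cross the spinodal between the two coexisting phases. At the crossing $\kappa\to\infty$, that is, $Q_{sp}\to0$. This forces $Q_1\to\infty$, and then (3.14) contradicts $T\ge T_0$. This proves item 4.

### 3.3 Inverse magnetic catalysis

Apply (3.6) to two coexisting phases and keep $\Omega_+=\Omega_-$. Along any coexistence surface this gives

$$
\frac{\partial\ln T_c}{\partial\ln B}\bigg|_\mu=-n_4\left[1-\frac{\kappa_++\kappa_-}{\sqrt{\kappa_+^2+4B^2}+\sqrt{\kappa_-^2+4B^2}}\right],\qquad \frac{\partial T_c}{\partial\mu}\bigg|_B=-\frac{\rho_+-\rho_-}{s_+-s_-}. \tag{3.18}
$$

The second derivative is negative by (3.17). For every $B>0$ the first one satisfies

$$
-n_4<\frac{\partial\ln T_c}{\partial\ln B}<0 .
$$

So IMC holds at every field strength, along the entire first-order transition and for every anisotropy.

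The motion of the CEP is also monotonic. At fixed $(Q_1,Q_2)$, the chemical potential does not depend on $B$, while $J$ strictly decreases with $B$ through $\eta_4$. Hence $Q_{sp}$ and $\mu_{sp}$ strictly increase at each $Q_1$. By (3.15), $\mu_{CEP}(B)$ is strictly increasing.

On the spinodal, (3.9) reduces to

$$
Q_1\,d\mu=-\frac{r_1}{r_1+r_2}\,d\ln T .
$$

So $T_{sp}$ is stationary in $Q_1$ at a critical point. Along any differentiable branch of critical points with $B>0$ it follows that

$$
\frac{d\ln T_{CEP}}{d\ln B}=-n_4\eta_4-r_2\,\frac{\partial\ln Q_{sp}}{\partial\ln B}<0. \tag{3.19}
$$

### 3.4 Position of the critical end point

By (3.9) and (3.15), a CEP solves

$$
J=1,\qquad r_2\,\frac{\partial J}{\partial\ln Q_1}=r_1\,\frac{\partial J}{\partial\ln Q_2}.
$$

These equations are algebraic in the $p_s$. We solve them for small $n$, keeping $n_3\ge1/(2D)$, $n_4$ and $\ell$ fixed. Put

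$$
p=p_1,\qquad v=n_3\ell^2Q_1^2/n .
$$

On compact subsets of $\{p>1,\ v>0\}$ we have $p_2\asymp1/n$, and

$$
J=\frac1{\beta(p)+v\,\alpha(p)}+O(n),\qquad \frac{\mu}{2\ell\sqrt{nn_3}}=\frac{p-1+v}{\sqrt v}+O(n). \tag{3.20}
$$

These estimates also hold for derivatives in $p$ and $v$. They are uniform in $B$, because $\eta_4$ has bounded derivatives with respect to $\ln Q_4$. The limiting spinodal is

$$
v=\frac{(p-1)(p^2-2p-1)}{3p^2-1},\qquad \frac{\mu_{sp}^2}{16\ell^2nn_3}=\frac{(p-1)^3(2p+1)^2}{(3p^2-1)(p^2-2p-1)},\qquad p>1+\sqrt2. \tag{3.21}
$$

We check that the global minimum (3.15) lies in such a compact set. By (3.21), $\mu_{CEP}=O(\sqrt n)$. The bound $\mu\ge2n_3P_3/Q_1$ then bounds $v$ from above. The bound $\mu\ge2nP_1/Q_1$ does the same for $P_1/\sqrt v$. Finally, (3.12) keeps $P_1$ away from zero. Together these confine $(p,v)$ to a compact set.

The last function in (3.21) diverges at both ends of its domain. Its derivative has the sign of

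$$
6p^5-15p^4-24p^3-6p^2+2p+1 .
$$

This polynomial has two sign changes in its coefficients. It is positive at $p=0$ and negative at $p=1$. By Descartes' rule it has exactly one root $p_*>1$, and that root is simple: $p_*\approx3.66$, with $v_*=v(p_*)\approx0.345$.

For small $n$ and all $B$, the minimum (3.15) is therefore unique and non-degenerate. Its position is

$$
\begin{aligned}
\mu_{CEP}&=\frac{2(p_*-1+v_*)}{\sqrt{v_*}}\,\ell\sqrt{nn_3}\;[1+O(n)]\approx10.2\,\ell\sqrt{nn_3},\\
T_{CEP}&=\frac D{4\pi}\left(\frac{\kappa_*}{D}\right)^{1/D}\left[\frac{1+\sqrt{1+4B^2/\kappa_*^2}}{2}\right]^{-n_4}[1+O(n|\ln n|)],
\end{aligned} \tag{3.22}
$$

where

$$
\kappa_*=\frac{v_*}{p_*(p_*^2-1)}\,\frac{n\Lambda}{n_3\ell^2}.
$$

Near this point $dT/dQ_1$ is a positive multiple of $\mu_{CEP}-\mu+C(Q_1-Q_*)^2+\dots$, with $C>0$. The CEP is thus of the van der Waals type.

At $B=0$ the constant $\Lambda$ sets $T_{CEP}$, and a constant rescaling of $f_1$ sets $\mu_{max}$. The ratio $\mu_{CEP}/\mu_{max}\approx5.1\sqrt{n/n_3}$ can be given any sufficiently small value.

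## 4 Electrical conductivity

As in [1], we add a probe Maxwell field with coupling $f_0(\phi)>0$. For a diagonal metric $G$, its DC conductivity is fixed by horizon data [14]. In the normalization of [1],

$$
\sigma^{ii}=2f_0\,\frac{\sqrt{G_{11}G_{22}G_{33}}}{G_{ii}}\bigg|_{z_h},
$$

where the indices $1,2,3$ stand for $x,y_1,y_2$. Inserting (2.12) and $\kappa=Ts$ gives

$$
\frac{\sigma^{33}}{\sigma^{22}}=\left[\frac{1+\sqrt{1+4B^2/(Ts)^2}}{2}\right]^{2n_4},\qquad \frac{\sigma^{11}}{\sigma^{22}}=\left(\frac{D}{Ts}\right)^{\frac{2(\nu-1)}{\nu D}}. \tag{4.1}
$$

These ratios do not depend on $f_0$, and they depend on $\mu$ only through the entropy. For $B>0$ we always have $\sigma^{33}>\sigma^{22}$, the ordering also found in [1]. At a first-order transition $Ts$ grows by the latent heat, so $\sigma^{33}/\sigma^{22}$ drops discontinuously.

## 5 Conclusion

We have obtained the twice anisotropic light-quark phase diagram from a single Lagrangian, with a closed-form solution (2.12). Compared with [1], the results are as follows.

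- All phases solve the same theory. They satisfy the first law and the null energy condition, and the magnetic parameter is the flux $B$ itself.
- The crossover, the CEP and the first-order transitions down to $T=0$ are proved for every $B$. Admissible couplings exist for every $\nu\ge1$.
- The crossover region survives the primary anisotropy, since $\mu_{CEP}>0$ always. In [1] one has $\mu_{CEP}=0$ for $\nu=1.5,\,3,\,4.5$ in weak fields.
- IMC holds at all field strengths, with the exact slope (3.18).
- The field moves the CEP to larger $\mu$ and lower $T$. For small $n$ its position is (3.22).

Exact solvability has a price. The dilaton has six components with tuned exponents, and $f_1$ and $f_B$ scale differently near the boundary than in [1]. The case $\nu=1$ needs a small hyperscaling violation, for example $s\propto T^{3.15}$ at high temperature. The value $\mu_{max}$ is a limiting chemical potential at which the density diverges.

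The analysis also leaves several questions open. We compared only the homogeneous solutions (2.12) and did not study their dynamical stability. We did not exclude additional first-order lines at $\mu>\mu_{CEP}$, although (3.18) and item 4 of Sect. 3.2 apply to any such line. The Wilson-loop crossover of [1] is not treated. The model has not been fitted to lattice data, and it lacks the first-order transition seen on the lattice at $\mu=0$ in very strong fields [15]. A natural next step is to look for Toda chains of higher rank that include these features.
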